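# Circle packings for subdivision rules: a proof by signed area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Zhang determined which finite subdivision rules are realized by circle packings, and they identified the Teichmüller space of these packings. Their proof iterates skinning maps of Kleinian groups. We give a short elementary proof. Existence holds because three disks of a packing cannot share a point. Uniqueness follows from a signed-area identity and dominated convergence. The proof needs no self-similarity, only a bound on the number of sides of the faces. We also reprove their spherical rigidity theorem and their exponential contraction estimates.

## 1. Introduction

A *finite subdivision rule* $\mathcal R$, in the sense of [LZ], consists of:

- finitely many oriented polygons $P_i$, each with at least three vertices;
- a subdivision of each $P_i$ into at least two 2-cells, with no new vertices on $\partial P_i$;
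- an orientation-preserving cellular parametrization of each of these cells by some $P_j$, called its *type*. The parametrization is injective on the interior, but need not be injective on the boundary.

Iteration gives plane graphs $\partial P_i=G_i^0\subset G_i^1\subset\cdots$ with union $G_i$. The complement of $P_i$ in the sphere is the *external face*. The rule is:

- *simple* if each $G_i$ is a simple graph;
- *irreducible* if every edge of $G_i$ with both ends on $\partial P_i$ lies in $\partial P_i$;
- *acylindrical* if, for all $i$ and all non-adjacent vertices $v,w\in\partial P_i$, the two components of $\partial P_i-\{v,w\}$ are connected in $G_i-\{v,w\}$.

Let $\operatorname{Teich}(G)$ be the set of marked circle packings with nerve $G$, modulo Möbius maps. Put $d(\mathcal P,\mathcal P')=\frac12\log\inf K$, where the infimum is over $K$-quasiconformal maps of $\widehat{\mathbb C}$ sending each disk of $\mathcal P$ to the corresponding disk of $\mathcal P'$. Let $T_m$ be the Teichmüller space of conformal $m$-gons with labelled sides. Its distance is defined in the same way, using side-preserving maps.

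The main theorem of [LZ] solves the existence and moduli problems.

**Theorem 1** (Luo–Zhang [LZ, §1.2]). *Let $\mathcal R$ be simple and irreducible.*

1. *All the graphs $G_i$ are nerves of circle packings if and only if $\mathcal R$ is acylindrical.*
2. *In that case any two packings with nerve $G_i$ are quasiconformally homeomorphic. The conformal class of the external interstice defines a bijective isometry $\operatorname{Teich}(G_i)\to T_m$, where $m$ is the number of sides of $P_i$.*

### Previous work

The only proof I know of is the original one. It uses the deformation theory of Kleinian reflection groups, a bounded image theorem for skinning maps, and a modification of the rule that makes all faces Jordan domains. It then applies McMullen's contraction theorem [Mc] in two separate iterations. Luo and Ntalampekos [LN] quote the theorem and use it to uniformize gasket Julia sets.

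Related rigidity theorems have different hypotheses. Those of Rodin–Sullivan [RS], Schramm [Sc] and He–Schramm [HS] concern locally finite triangulations. That of Bonk–Kleiner–Merenkov [BKM] presupposes a quasisymmetric map. The results on circle domains surveyed in [NY] presuppose a conformal map between domains.

### What is new

Sections 2–6 prove Theorem 1 from three classical results.

- **(K)** Koebe [K]: every finite connected simple plane graph is, as a plane graph, the nerve of a circle packing.
- **(C)** Carathéodory [P, Ch. 2]: a Riemann map onto a domain with locally connected boundary extends continuously to the closed disk.
- **(M)** The measurable Riemann mapping theorem [A]: every measurable $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal map of $\widehat{\mathbb C}$, unique up to a Möbius map.

The proof uses no three-manifolds, no uniform geometric bounds and no contraction, and it does not modify the rule. The main new step is the uniqueness argument in §5. The proof gives a more general statement, Theorem 2, in which each face may be subdivided in its own way.

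Sections 7 and 8 are not needed for Theorem 1. They reprove the spherical rigidity theorem and the exponential estimates of [LZ, §§1.2–1.4], again without [Mc]. We do not treat the applications in [LZ] to asymptotic conformality and Kleinian groups.

Several ideas are borrowed. Studying $f(z)-z$ on circles is the basis of the fixed-point index method of Strebel [St] and He–Schramm [HS]. Lemma 5 is an exact, integrated form of their circle index lemma, and we use it as in the classical area theorem. The three-disk argument in §3 is a standard device in circle packing. The deformation in §6 goes back to Sibner [Si] and Brooks [B].

## 2. Towers of plane graphs

A *plane graph* will be finite, connected and simple, with at least three vertices. Unfolding the boundary of a face $F$ gives a polygon $\hat F$, whose vertices we call the *corners* of $F$. Different corners may be the same vertex of the graph. Two corners are *distant* if they are neither equal nor consecutive.

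A *realization* of a plane graph is a family of closed round disks $D_v$ with disjoint interiors, in which adjacent vertices have tangent disks. These tangency points must occur on each circle $C_v=\partial D_v$ in the prescribed cyclic order. The radii to them then form a drawing of the graph. Any further tangency is called *extra*, and lies in a face of this drawing. A *packing* is a realization with no extra tangency. Note that **no point lies in three of the disks**.

A face $F$ with no extra tangency contains exactly one component $\Pi_F$ of the complement of the disks, its *interstice*. This is simply connected and bounded by circular arcs, its *sides*, one for each corner of $F$. Consecutive sides meet at a cusp. By (C), $\Pi_F$ is a conformal polygon.

**Definition.** A *tower* $G$ is a sequence of plane graphs $G^0\subset G^1\subset\cdots$, each an induced subgraph of the next, with the following properties.

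- Some faces of $G^0$, called *external*, remain faces of every $G^n$.
- Every other face of $G^n$, called *internal*, contains a vertex of $G^{n+1}$ and has at most $N$ corners. Here $N$ is independent of $n$.

We also write $G$ for the union, and say that the faces of $G^n$ have *level* $n$. A packing of $G$ is a family of disks that restricts to a packing of each $G^n$. Realizations of $G$ are defined likewise. A finite plane graph is a constant tower in which all faces are external.

The tower is *acylindrical* if every internal face $F$ satisfies:

> **(A)** For large $n$, no closed 2-cell of the subdivision of $\hat F$ by $G^n$ contains two distant corners of $F$.

**Theorem 2.** *Let $G$ be a tower whose external faces have $m_1,\dots,m_e$ corners, where $e\ge0$.*

1. *$G$ has a packing if and only if it is acylindrical.*
2. *In that case the external interstices define a bijective isometry*
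$$\Phi:\operatorname{Teich}(G)\to T_{m_1}\times\dots\times T_{m_e},$$
*where the product has the maximum metric. If $e=0$, the packing is unique up to Möbius maps.*

The following lemma relates the two notions of acylindricity (compare [LZ, §3.2]).

**Lemma 1.** *For a finite subdivision of a polygon $Q$ with no new boundary vertices, the following are equivalent.*

- (a) *No closed 2-cell contains two distant corners.*
- (b) *Any two distant corners are joined by an edge path containing no other corner.*
- (c) *For any distant corners $v,w$, the two components of $\partial Q-\{v,w\}$ are joined by an edge path avoiding $v$ and $w$.*

*Proof.* (a)⇒(b). Let $x,y$ be distant corners, and let $\alpha,\beta$ be the components of $\partial Q-\{x,y\}$. Let $c$ be the sum mod 2 of the closed 2-cells meeting $\alpha$. By (a), none of them meets $\beta$. The 1-chain $\bar\alpha+\partial c$ has boundary $x+y$, so it contains a path from $x$ to $y$. It has no edge meeting $\beta$, and every edge meeting $\alpha$ is counted twice and cancels.

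(b)⇒(c). Join a corner in one component to a corner in the other.

(c)⇒(a). An arc from $v$ to $w$ through an open 2-cell would separate the two components. ∎

**Theorem 2 implies Theorem 1.** By irreducibility, no new edge joins two old vertices. Each internal face receives a new edge, hence a new vertex. So each $G_i$ is a tower with one external face. By Lemma 1, $\mathcal R$ is acylindrical exactly when every $P_j$ satisfies (A), that is, when all the towers $G_i$ are acylindrical.

The same argument applies to a simple *spherical subdivision graph*. Such a graph is obtained by iterating $\mathcal R$ on a cell decomposition of the whole sphere, in which every type eventually occurs. Thus the case $e=0$ contains the spherical theorem of [LZ, §1.4].

## 3. Existence

Let $G$ be an infinite acylindrical tower. Let $U$ be the whole sphere, in which case we assume that all external faces are triangles. For use in §8, we also allow $U$ to be an internal face. In both cases every face contained in $U$ satisfies (A), since triangles have no distant corners. Put $H=G\cap\overline U$ and, for large $n$, $H^n=G^n\cap\overline U$.

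**Lemma 2.** *If $S$ is a set of at most two vertices, then $H-S$ is connected.*

*Proof.* Take any large $n$, so that $S\subset H^n$. Let $F\subset U$ be a face of level $n$. By Lemma 1(b), all vertices of $\partial F-S$ lie in one component $c(F)$ of $H-S$. If two such faces share an edge with an end outside $S$, they determine the same component.

At most one edge has both ends in $S$. Deleting this edge and the vertices of $H^n$ does not disconnect $U$. Indeed, when $U$ is a face, the edge is not a crosscut of $U$, because each $G^k$ is induced in $G$. Hence all the $c(F)$ coincide, and this component contains every vertex of $H^n-S$. ∎

Call a realization of $H^n$ or $H$ *proper* if no extra tangency lies in $U$.

**Lemma 3.** *Suppose we are given realizations of $H^n$ for arbitrarily large $n$. After Möbius normalization, a subsequence converges, disk by disk, to a proper realization of $H$.*

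*Proof.* Fix a vertex $b$. By Lemma 2 it has three neighbors $a_1,a_2,a_3$. Normalize so that $D_b$ and its tangency points with the $D_{a_i}$ do not depend on $n$. Along a diagonal subsequence, each disk converges to a disk or a point. The limit disks have disjoint interiors, and the limits at adjacent vertices intersect.

Suppose some limit is a point $p$. Let $X$ be the set of vertices with limit $\{p\}$. A neighbor of $X$ outside $X$ has as its limit a disk containing $p$, so there are at most two such neighbors. By Lemma 2, all the remaining vertices lie in $X$. But $b$ and at least two of the $a_i$ are not in $X$, a contradiction.

So all limits are disks. No three of them share a point, so the tangency points on each circle stay distinct and keep their cyclic order. The limit is therefore a realization.

Suppose it has an extra tangency in $U$, between $D_v$ and $D_w$. For large $n$, the faces $F_n\subset U$ of $H^n$ containing this point are nested, and each has $v$ and $w$ on its boundary. Since $v$ and $w$ are not adjacent, the first of these faces violates (A). ∎

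**Proof of existence in Theorem 2.** By (K) we may assume that $G$ is infinite. Triangulate each external face by joining a new vertex to all its corners. If its boundary is not a cycle, first erect a triangle on each boundary edge and join consecutive apexes, which keeps the graph simple.

The result is an acylindrical tower that contains $G$ as an induced subgraph. Apply (K) to its finite stages and Lemma 3 with $U$ the sphere. Then discard the auxiliary disks. ∎

## 4. Interstices shrink

**Lemma 4.** *In any packing of a tower, the largest spherical length of a side of an internal interstice of level $n$ tends to $0$. Hence so does the largest diameter of such an interstice.*

*Proof.* Suppose not. The disks have finite total area, so only finitely many circles are longer than any given $\varepsilon>0$. Hence some fixed arc $I\subset C_v$ lies in a side of an internal interstice $\Pi_n$ of level $n$, for infinitely many $n$. These interstices are nested.

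Each $\Pi_n$ is bounded by at most $N$ disks. Pass to a subsequence along which each of these disks is constant or converges to a point. Let $B$ be the union of the constant disks and $Z$ the finite set of limit points. Let $W$ be the component of $\widehat{\mathbb C}-B$ containing the $\Pi_n$.

Choose an interior point of $I$ that lies neither in $Z$ nor in a constant disk other than $D_v$. For large $n$, a fixed neighborhood of this point meets no disk bounding $\Pi_n$ except $D_v$. Thus some point $y\in W-Z$ lies in every $\Pi_n$.

Any other point of $W-Z$ is joined to $y$ by a path in $W-Z$, and this path misses $\partial\Pi_n$ for large $n$. By nestedness,
$$W-Z\subset\Pi_n\subset W$$
for every $n$ in the subsequence. This is impossible: $\Pi_n$ contains the interior of a disk of the next level, which all later interstices omit.

The diameter statement follows because each interstice has at most $N$ sides and omits a fixed disk. ∎

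**Proof that a tower with a packing is acylindrical.** Let $F$ be an internal face. Each point of $\overline{\Pi_F}$ has a neighborhood $V$ such that each component of $V\cap\Pi_F$ borders at most one side of $\Pi_F$, or two consecutive sides. By Lemma 4 and compactness, for large $n$ each interstice of level $n$ in $\Pi_F$ has its closure in such a $V$. It then lies in one component of $V\cap\Pi_F$, so it cannot run along two distant sides. This is (A). ∎

This proves Theorem 2(1).

## 5. Uniqueness

Let $g$ be a continuous function of bounded variation on a closed curve, and put
$$\omega=\operatorname{Im}(\bar g\,dg).$$
The Stieltjes integral $\oint\omega$ is twice the signed area enclosed by the image curve. It does not change when a constant is added to $g$. Subtracting a value of $g$ therefore gives
$$\Big|\oint\omega\Big|\le(\operatorname{var}g)^2. \tag{1}$$
If the curve is the unit circle and $g$ extends continuously to a holomorphic function $\sum a_k\zeta^k$ on the disk, the classical area formula gives
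$$\oint\omega=2\pi\sum k|a_k|^2\ge0. \tag{2}$$
To check (2), replace $\bar g$ by its Fejér means, which converge uniformly, and integrate by parts.

The key fact is that the same sign occurs for *every* orientation-preserving homeomorphism between circles.

**Lemma 5.** *Let $f(c+re^{i\theta})=c'+r'e^{i\varphi(\theta)}$ be an orientation-preserving homeomorphism between two circles, and let $g(z)=f(z)-z$. Then*
$$\oint\omega=\int_0^{2\pi}\big|r'e^{i\varphi(\theta)}-re^{i\theta}\big|^2\,d\theta. \tag{3}$$
*In particular $\oint\omega\ge0$, with equality only if $g$ is constant.*

*Proof.* We may replace $g$ by $u=r'e^{i\varphi}-re^{i\theta}$. Then
$$\operatorname{Im}(\bar u\,du)=r^2\,d\theta+r'^2\,d\varphi-rr'\cos(\varphi-\theta)\,(d\theta+d\varphi).$$
The function $\varphi-\theta$ is periodic, so $d(\varphi-\theta)$ and $\cos(\varphi-\theta)\,d(\varphi-\theta)$ both have integral zero. We may therefore replace $d\varphi$ by $d\theta$ under the integral. The integrand becomes $|u|^2d\theta$. ∎

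**Proof that $\Phi$ is injective when $e\ge1$.** Let $\mathcal P,\mathcal P'$ be packings of $G$. Suppose $f$ maps each external interstice of $\mathcal P$ conformally onto that of $\mathcal P'$, respecting sides. Normalize both packings so that $\infty$ lies in an external interstice and $f(z)=z+O(1)$ near $\infty$. All disks then lie in a bounded set, so their radii satisfy
$$\sum_v r_v^2<\infty,\qquad\sum_v r_v'^2<\infty.$$

By (C), $f$ extends to the external sides. On the rest of each circle, the tangency points are dense in both packings by Lemma 4, and they occur in the same order. So $f$ extends to orientation-preserving homeomorphisms $C_v\to C_v'$ that match tangency points.

Put $g=f-\mathrm{id}$ and $A_v=\oint_{C_v}\omega\ge0$. At level $n$, every arc occurs once in the boundary of a disk and once, reversed, in the boundary of an interstice. Hence
$$\sum_{v\in G^n}A_v+\sum_{F\text{ of level }n}\ \oint_{\partial\Pi_F}\omega=0.$$
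The function $g$ is holomorphic on the external interstices, including at $\infty$. Their terms are nonnegative, by (2) composed with a Riemann map. Applying (1) and the Cauchy–Schwarz inequality to the internal terms gives
$$\sum_{v\in G^n}A_v\le2N\sum_I\big(|I|^2+|f(I)|^2\big). \tag{4}$$
Here $I$ runs over the sides of the internal interstices of level $n$, and $|I|$ denotes length.

For each $v$, the sides lying on $C_v$ satisfy
$$\sum_{I\subset C_v}|I|^2\le2\pi r_v\max_{I\subset C_v}|I|.$$
This tends to $0$ by Lemma 4. It is also at most $(2\pi r_v)^2$, which is summable over $v$. The same holds for $\mathcal P'$. By dominated convergence, the right side of (4) tends to $0$.

Thus every $A_v$ vanishes, and $g$ is constant on each circle. Since $G$ is connected, the constants agree. So $\mathcal P'$ is a translate of $\mathcal P$. ∎

## 6. Surjectivity and isometry

Let $\rho_v$ be the reflection in $C_v$. Call a Beltrami coefficient *invariant* for $\mathcal P$ if every $\rho_v$ preserves its field of ellipses.

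Suppose a quasiconformal map $\Psi$ has an invariant coefficient. Then $\Psi\rho_v\Psi^{-1}$ is an anticonformal involution of the sphere, so its fixed curve $\Psi(C_v)$ is a circle. Thus $\Psi(\mathcal P)$ is again a packing of $G$.

Let $X$ be the union of the external interstices of $\mathcal P$. Let $h$ map them $K$-quasiconformally onto polygons representing an arbitrary point $\sigma\in\prod T_{m_i}$. By induction on its length, a nonempty reduced word $\rho_{v_1}\cdots\rho_{v_k}$ maps $X$ into the interior of $D_{v_1}$. So the images of $X$ under the reflection group are pairwise disjoint.

Transport the Beltrami coefficient of $h$ to these images, and extend it by zero. The result is invariant, and (M) gives a $K$-quasiconformal map $\Psi$ with this coefficient. Since $\Psi\circ h^{-1}$ is conformal, $\Phi(\Psi(\mathcal P))=\sigma$. Hence $\Phi$ is surjective.

Now suppose $\sigma=\Phi(\mathcal P')$. By injectivity, $\Psi(\mathcal P)=\mathcal P'$ after composing with a Möbius map. So the two packings are quasiconformally homeomorphic, and
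$$d(\mathcal P,\mathcal P')\le d(\Phi(\mathcal P),\Phi(\mathcal P')).$$
The reverse inequality holds because any map between the packings restricts to the external interstices. ∎

**This proves Theorem 2 for $e\ge1$, and completes the proof of Theorem 1.** It also shows that $d(\mathcal P,\mathcal P')$ can be computed using only maps with invariant coefficients.

## 7. The spherical case

We prove uniqueness when $e=0$. Fix an edge $ab$. Normalize both packings so that the disks at $a$ and $b$ are $\{\operatorname{Im}z\le0\}$ and $\{\operatorname{Im}z\ge1\}$. All other radii are then at most $\frac12$.

Define $f$ and $g$ on the circles as in §5, and define $A_v$ for $v\ne a,b$. On the two boundary lines $g$ is real, so $\omega$ vanishes there.

Let $O_m$ be the union of the unbounded interstices of level $m$. There are at most two of them. Let $\eta_m\le2$ be the largest oscillation of $g$ on a bounded circle bordering $O_m$.

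The part of $\partial O_m$ off the lines consists of at most $2N$ sides. They form paths, each with at most $N$ sides, that begin and end on the lines. Since $g$ is real at both ends of such a path, subtracting its initial value does not change $\int\omega$. The variation of $g$ on each side is at most $2\pi$. So these paths contribute at most $2N\cdot N\eta_m\cdot2\pi$ in absolute value.

Now fix $m$ and let $n\ge m$. Sum $\oint\omega$ over the bounded disks of $G^n$ and the interstices of level $n$ that lie outside $O_m$. Everything cancels or vanishes except the paths just estimated. The interstice terms tend to $0$ as $n\to\infty$, exactly as in §5, because in both packings they lie in a fixed bounded region. Therefore
$$\sum_{v\in G^m-\{a,b\}}A_v\le4\pi N^2\eta_m. \tag{5}$$
In particular $\sum_vA_v<\infty$, so $A_v\to0$ along every sequence of distinct vertices.

Along such a sequence, the oscillation of $g$ on $C_v$ also tends to $0$. To see this, use (3) to pass to a subsequence on which $r_v$ and $r_v'$ have a common limit. If that limit is $0$, the claim is clear. Otherwise $e^{i\varphi_v(\theta)}\to e^{i\theta}$ almost everywhere along a further subsequence. The convergence is then uniform, because these maps preserve cyclic order.

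By Lemma 4, $O_m$ shrinks to $\infty$, so each bounded circle borders only finitely many $O_m$. Hence $\eta_m\to0$, and (5) shows that every $A_v$ vanishes.

The graph $G-\{a,b\}$ is connected by Lemma 2. So $g$ equals a single constant on all the bounded circles. This constant is real, since one of them touches a line. Thus $\mathcal P'$ is a horizontal translate of $\mathcal P$. This completes the proof of Theorem 2. ∎

## 8. Exponential contraction

Let $\mathcal R$ be simple, irreducible and acylindrical. Let $G$ be one of the $G_i$ or a simple spherical subdivision graph. Write $\mathcal P^j$ for the subpacking on $G^j$. For an internal face $F$ of level $n$, write $\mathcal P_F$ for the subpacking on the vertices in $\overline F$. This is an $n$-th renormalization of $\mathcal P$.

**Theorem 3** (Luo–Zhang [LZ, §§1.2–1.4]). *There are constants $C$, $n_0$ and $\lambda<1$, depending only on $\mathcal R$, such that the following hold for $n\ge n_0$.*

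- (a) *If $\mathcal P,\mathcal P'$ are packings of $G^{j+n}$, with the same external class when $G$ has an external face, then*
$$d(\mathcal P^j,\mathcal P'^j)\le\min\{C,d(\mathcal P,\mathcal P')\}\,\lambda^{n-n_0}.$$
- (b) *If $\mathcal P,\mathcal P'$ are packings of $G$ and $F$ is an internal face of level $n$, then*
$$d(\mathcal P_F,\mathcal P'_F)\le\min\{C,d(\mathcal P,\mathcal P')\}\,\lambda^{n-n_0}.$$

In [LZ], the packings in (b) carry corresponding base points in their limit sets. By Lemma 4, maps between the packings respect these automatically.

We use one more classical fact, the infinitesimal form of the Teichmüller metric ([H, Ch. 6], applied to the double of a polygon). Let $Q(\Pi)$ be the space of integrable holomorphic quadratic differentials on a conformal polygon $\Pi$ that are real along its sides. In the disk model they are rational, with at most simple poles at the marked points and no other poles. The tangent vector defined by a Beltrami differential $\mu$ has norm
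$$\sup\Big\{\operatorname{Re}\int_\Pi\mu q\ :\ q\in Q(\Pi),\ \int_\Pi|q|\le1\Big\},$$
and $d$ is the associated path metric. As in Thurston's contraction arguments, we examine the case of equality. Here a single circle inside $\Pi$ rules it out.

### Test interstices

Fix $\ell$ such that the $\ell$-th subdivision of every $P_j$ satisfies Lemma 1(a). Let $U$ be an internal face of level $k$, and let $F\subset U$ be a face of level $k+\ell$. Define $H$ and $H^n$ as in §3, and consider a proper realization of $H^n$ with $n>k+\ell$.

The vertices of $\partial F\cap\partial U$ come from pairwise consecutive corners of $U$. So there are at most three of them, and they are pairwise adjacent in $H$. An extra tangency can only join two vertices of $\partial U$. Hence the disks at the vertices of $\partial F$ form a packing of the subgraph $B$ of $H$ induced on those vertices. Call $\Pi_U$ and the interstices of this packing of $B$ the *test interstices*.

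Every test interstice with at least four sides contains the interior of a disk of $H^{k+\ell+1}$. Indeed, if its face meets $U$, then it contains a face of level $k+\ell$ lying in $U$, and hence a new vertex. A face of $B$ that misses $U$ has all its vertices in $\partial F\cap\partial U$, so it is a triangle.

**Lemma 6.** *There are $L>\ell$, $C$ and $0<\delta<1$, depending only on $\mathcal R$, such that every test interstice $\Pi$ of every proper realization of $H^{k+L}$ has the following properties.*

1. *$\Pi$ is within distance $C/2$ of the regular polygon with the same number of sides.*
2. *$\operatorname{Re}\int_\Pi\mu q\le\delta\|\mu\|_\infty\int_\Pi|q|$ for every invariant $\mu$ and every $q\in Q(\Pi)$.*

*Proof.* Both statements are trivial for triangles. If the lemma fails, take counterexamples $\Pi_s$ with $L=C=s$ and $\delta=1-1/s$, for $s\to\infty$.

The sequence $(H^n)$ is determined by the type of $U$ and its attachment to the plane graph $\partial U$, which has at most $N$ edges. There are finitely many possibilities. So we may assume that $U$, $F$ and the face of $\Pi_s$ are combinatorially the same for all $s$.

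By Lemma 3, we may assume that the realizations converge to a proper realization. Let $\Pi$ be its corresponding test interstice. By the remark before the lemma, we can normalize so that the unit disk belongs to all the realizations, and its interior lies in $\Pi$ and in every $\Pi_s$.

The sides converge and no new tangency appears between them. So there are side-preserving $(1+o(1))$-quasiconformal maps $\Pi\to\Pi_s$ tending to the identity: use Möbius maps near the cusps and $C^1$-small perturbations elsewhere. Thus $\Pi_s\to\Pi$ in Teichmüller space, and property 1 holds for large $s$.

Property 2 must therefore fail. So there are invariant $\mu_s$ and $q_s\in Q(\Pi_s)$, both of norm $1$, with $\operatorname{Re}\int\mu_sq_s\to1$.

The normalized Riemann maps onto $\Pi_s$ converge locally uniformly, and the marked points converge to distinct points. By the description of $Q$ in the disk model, a subsequence of $q_s$ converges locally uniformly to some $q\in Q(\Pi)$ of norm $1$. No mass is lost, so the convergence also holds in $L^1$ after extension by zero.

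Let $\mu$ be a weak-* subsequential limit of $\mu_s$. Then $\|\mu\|_\infty\le1$ and $\operatorname{Re}\int_\Pi\mu q=1$. Hence
$$\mu=\bar q/|q|\quad\text{almost everywhere on }\Pi.$$
Invariance under reflection in the unit circle passes to the limit:
$$\mu(z)=\overline{\mu(1/\bar z)}\,z^2/\bar z^2.$$

The unit circle lies in $\Pi$ except for finitely many tangency points. These are interior points of sides, across which $q$ extends by Schwarz reflection. By continuity, the last two displays give $(\bar q/|q|)^2=z^4$ on the unit circle wherever $q\ne0$.

So $z^2q(z)$ is holomorphic on the closed unit disk and real on its boundary. It is therefore constant, and it vanishes at $0$. This contradicts $q\ne0$. ∎

### Proof of Theorem 3

Let $\mathcal S,\mathcal S'$ be two packings of $G^{k+L}$, or two packings of the subgraph of $G$ induced on the vertices in $\overline U$. Both graphs are towers, and their packings restrict to proper realizations of $H^{k+L}$. We claim that corresponding test interstices satisfy
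$$d(\Pi,\Pi')\le\min\{C,\ \delta\,d(\mathcal S,\mathcal S')\}. \tag{6}$$

The bound $C$ follows from property 1. For the other bound, use §6 to choose a $K$-quasiconformal map from $\mathcal S$ to $\mathcal S'$ with invariant coefficient, where $\frac12\log K$ is arbitrarily close to $d(\mathcal S,\mathcal S')$. Write its coefficient as $\kappa\mu$, with $\|\mu\|_\infty\le1$ and $\kappa=(K-1)/(K+1)$.

For $0\le t\le\kappa$, let $\Psi_t$ have coefficient $t\mu$. Each $\Psi_t(\mathcal S)$ is a packing with the same nerve. The map $\Psi_{t+\varepsilon}\Psi_t^{-1}$ conjugates reflections to reflections. So the velocity at time $t$ is represented by an invariant Beltrami differential, of norm at most $1/(1-t^2)$. Property 2 gives
$$d(\Pi,\Pi')\le\delta\int_0^\kappa\frac{dt}{1-t^2}=\frac\delta2\log K.$$
This proves (6).

For (a), put $d_k=d(\mathcal P^k,\mathcal P'^k)$, which is nondecreasing in $k$. By Theorem 2 for the finite graph $G^k$, $d_k$ is the largest distance between corresponding interstices of level $k$. The external face of $G$, if there is one, contributes $0$. Applying (6) to each $\Pi_U$ gives
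$$d_k\le\min\{C,\delta d_{k+L}\}.$$

For (b), let $F_0\supset\dots\supset F_n=F$ be the faces containing $F$. Put $e_k=d(\mathcal P_{F_k},\mathcal P'_{F_k})$, which is nonincreasing in $k$. The external interstices of $\mathcal P_{F_{k+\ell}}$ are test interstices for $U=F_k$. So Theorem 2 and (6) give
$$e_{k+L}\le e_{k+\ell}\le\min\{C,\delta e_k\}.$$

Iterating either inequality $\lfloor n/L\rfloor$ times gives the bound $\min\{C,d(\mathcal P,\mathcal P')\}\,\delta^{\lfloor n/L\rfloor-1}$. Theorem 3 follows with $\lambda=\delta^{1/L}$ and $n_0=2L$. ∎
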